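\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dg}[1]{\langle #1\rangle}

\title[Hyperbolic automorphism groups in small Picard number]{On K3 surfaces of small Picard number with hyperbolic automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the N\'eron-Severi lattices of the complex projective K3 surfaces of Picard number $4$ and $5$ whose automorphism groups are hyperbolic. This extends the classification of Fujiwara, Oguiso and Yu from Picard number $\ge 6$ to all Picard numbers. For K3 surfaces with a Jacobian fibration, we extend their finiteness theorem to Picard number $\ge 4$, which is optimal. The proofs rest on a local-global principle for genus one fibrations and need no computer.
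\end{abstract}

\maketitle

\section{Introduction}

By the Torelli theorem \cite{PS71}, the N\'eron-Severi lattice of a K3 surface determines its automorphism group up to finite groups. One may therefore ask for all the lattices for which this group has a given property. We answer this question for hyperbolicity in the sense of Gromov, in the Picard numbers left open by Fujiwara, Oguiso and Yu \cite{FOY} (Theorems \ref{jac}, \ref{five} and \ref{four}).

\medskip

A K3 surface $S$ is always complex and projective. We write $\NS(S)$ for its N\'eron-Severi lattice and $\rho(S)$ for its Picard number. A {\it Jacobian fibration} is a genus one fibration with a section. There is one on $S$ exactly when $\NS(S)$ contains the even unimodular hyperbolic plane $U$. Our hyperbolic groups include the {\it elementary}, that is, virtually cyclic, ones.

\medskip

Kikuta \cite{Ki24} and Takatsu \cite{Ta} proved that $\Aut(S)$ is geometrically finite. Fujiwara, Oguiso and Yu deduced that $\Aut(S)$ is hyperbolic if and only if every genus one fibration on $S$ has Mordell-Weil rank at most one. They showed that only finitely many lattices of rank $\ge 6$ have this property, and that exactly $166$ of them give non-elementary groups \cite[Theorems 1.4 and 1.8]{FOY}. They also observed that finiteness fails in rank $5$, because of two infinite series of Nikulin for which all Mordell-Weil groups are finite (see \cite[Section 2]{Ni}). More recently, Kikuta \cite{Ki26} found infinitely many quasi-isometry classes of hyperbolic automorphism groups in Picard number $4$, on surfaces with no genus one fibration.

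The criterion above holds trivially if $\rho(S)\le 3$, or if $S$ has no genus one fibration, which forces $\rho(S)\le 4$. Two cases remain: $\rho(S)=5$, and $\rho(S)=4$ with a genus one fibration. The aim of this paper is to settle both.

\medskip

All lattices, over $\Z$ or $\Z_p$, are even and nondegenerate. We describe a lattice by the quadratic form
$$q(x):=-(x^2)/2,$$
so that a {\it root} is a vector with $q(x)=1$. We write $\dg{a_1,\dots,a_r}$ for the lattice with $q=\sum a_ix_i^2$; thus $A_1=\dg1$. The lattices $U$ and $A_2$ have $q=xy$ and $q=x^2+xy+y^2$. We write $L(c)$ for $L$ with $q$ multiplied by $c$, and $L_p:=L\otimes\Z_p$. Over $\Z_p$ there are two unimodular binary lattices, namely $U$ and an anisotropic one, which we call $N$. We have $N=A_2$ for $p=2$ and $N=\dg{1,1}$ for $p=3$.

For $k\ge1$ and $\epsilon,\epsilon'\in\{0,1\}$ we define definite ternary lattices with $|\det|=2d$ by
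\begin{align*}
P_d&:\quad q=x^2+y^2+kz^2+\epsilon xz+\epsilon' yz, & d&=4k-\epsilon-\epsilon',\\
Q_d&:\quad q=x^2+xy+y^2+kz^2+\epsilon xz, & d&=3k-\epsilon.
\end{align*}
Thus $P_2\simeq Q_2\simeq A_3$, $P_3\simeq Q_3\simeq A_2\oplus A_1$ and $P_4=A_1^{\oplus3}$. For a negative discriminant $D$, let $M_D$ be the binary lattice whose form $q$ is the principal form of discriminant $D$. Put
$$\sD:=\{D<0\mid M_D \text{ is the only class in its genus}\}.$$
This is the classical set of discriminants with one class per genus. It is finite \cite{Ch}.

\medskip

Our first result lowers the bound in \cite[Theorem 1.4 (1)]{FOY} from $6$ to $4$.

\begin{theorem}\label{jac}
Let $S$ be a K3 surface with a Jacobian fibration.
\begin{enumerate}
\item If $\rho(S)=5$, then $\Aut(S)$ is hyperbolic if and only if $\NS(S)$ is one of the $34$ lattices
\begin{align*}
&U\oplus P_d,\quad d=2,3,4,6,7,8,10,11,12,15,16,18,20,24,26,32,36,42,48,66,84,96,\\
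&U\oplus Q_d,\quad d=5,6,8,9,12,14,18,20,30,36,54,90.
\end{align*}
\item If $\rho(S)=4$, then $\Aut(S)$ is hyperbolic if and only if $\NS(S)\simeq U\oplus M_D$ with $D\in\sD$.
\end{enumerate}
In particular, the K3 surfaces with $\rho(S)\ge4$, a Jacobian fibration and hyperbolic $\Aut(S)$ have only finitely many N\'eron-Severi lattices.
\end{theorem}

The lattices $U\oplus\dg n$, $n\ge1$, show that the bound $4$ is optimal.

Our main results make no assumption on sections. They describe the lattice one prime at a time, and refer to two tables in Section \ref{lists}.

\begin{theorem}\label{five}
Let $S$ be a K3 surface with $\rho(S)=5$ and let $L=\NS(S)$. Then $\Aut(S)$ is hyperbolic if and only if, for one of the $19$ lattices $M_0=P_d$ or $Q_d$ of Table 1, every $L_p$ is isomorphic to one of the following, and {\rm(d)} is needed for at most one prime $p$:
\begin{enumerate}
\item[(a)] $U\oplus M_0$;
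\item[(b)] $N\oplus N(p)\oplus\dg{-dp^{2k}}$ with $k\ge0$, if $p$ divides the number $\Delta$ of Table 1;
\item[(c)] $U(p)\oplus M_0$ if $p^2\mid d$, and also $U(4)\oplus M_0$ if $p=2$ and $4\mid d$;
\item[(d)] a lattice listed for $M_0$ and $p$ in the last column of Table 1.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{four}
Let $S$ be a K3 surface with $\rho(S)=4$ and a genus one fibration, and let $L=\NS(S)$. Then $\Aut(S)$ is hyperbolic if and only if there is $D\in\sD$ such that $L\otimes\Q\simeq(U\oplus M_D)\otimes\Q$ and every $L_p$ is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] $U\oplus M_D$;
\item[(b)] $N\oplus\dg{pu,c}$ or $N(p)\oplus\dg{u,c}$, with $u\in\Z_p^\times$ and $0\ne c\in\Z_p$;
\item[(c)] $U(p)\oplus M_D$ if $p$ does not split in $\Q(\sqrt D)$; for $p=2$ also $U(4)\oplus M_D$ if $2$ ramifies in $\Q(\sqrt D)$, and $U(8)\oplus M_D$ if $D$ has odd $2$-adic valuation;
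\item[(d)] a lattice listed for $D$ and $p$ in Table 2.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Every choice of local lattices allowed by these theorems, of type (a) at almost all primes, glues to a lattice over $\Z$. This lattice is $\NS(S)$ for some $S$ by \cite[Corollary 2.9]{Mo}.

\item For $\rho(S)\ge3$, the lattices with virtually abelian $\Aut(S)$ form a known finite list. It is due to Nikulin, Vinberg, Brandhorst--Mezzedimi \cite{BM}, Yu \cite{Yu} and Brandhorst--Kirschmer--Mezzedimi; see \cite[Section 1.1]{Ki26}. Removing that list from ours leaves exactly the non-elementary cases.

\item Let $\mathcal O$ be a maximal order, with $q$ the reduced norm, in the definite quaternion algebra of discriminant $\Delta\in\{2,3,5,7,11,30,42,66\}$. Then $\mathcal O\oplus\dg{-\Delta m^2}$ occurs in Theorem \ref{five} whenever all prime factors of $m$ divide $\Delta$. Nikulin's series come from the rows $P_2$, $P_3$, $P_4$ of Table 1. In rank $5$ no prime above $13$ divides $\det L$, whereas infinitely many primes occur in rank $4$.

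\item Theorem \ref{five} gives a reason for the contrast asked about in \cite[Question 1.9 (1)]{FOY}. Each of its infinite series has the form $\Lambda\oplus\dg c$ over $\Z_p$, with $\Lambda$ anisotropic. The determinants of the lattices $e^\perp/\Z_pe$ attached to isotropic vectors $e$ are then bounded independently of $c$ (Lemma \ref{basic} (4)). An anisotropic $p$-adic lattice has rank at most $4$, so this mechanism stops in rank $5$.

\item The set $\sD$ is the one ingredient that we do not determine, and Theorem \ref{jac} (2) shows that it cannot be avoided. Its $101$ known elements are recalled in Section \ref{lists}. There are no others if Siegel zeros do not exist (see \cite[Theorem 1.3]{ARSX}), and their non-existence follows from the zero-free half-plane of the preprint \cite{OAI}. None of our proofs uses this.
\end{enumerate}
\end{remark}

In Section \ref{prelim} we reduce the problem to lattices over $\Z_p$. We then study a fibration of smallest multisection index. Its minimality imposes strong congruences (Lemma \ref{key}), which make a classification by hand possible. The passage from $L$ to the lattice $U\oplus M$ of the Jacobian fibration is due to Keum \cite{Ke}, and the resulting normal form is also used in \cite{BM} and \cite{FOY}. Our use of the mass formula in Section \ref{secjac} is similar to that of Brandhorst, Sonel and Veniani \cite{BSV} for idoneal genera. Theorems \ref{five} and \ref{four} are proved in Sections \ref{secfive} and \ref{secfour}.

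\section{Some basic properties of lattices and their frames}\label{prelim}

Put $B(x,y):=q(x+y)-q(x)-q(y)$. From now on determinants are taken with respect to $B$. The {\it divisibility} $\dv(x)$ of $x\in L$ is a generator of the ideal $B(x,L)$. The {\it frame} of a primitive isotropic vector $e\in L$ is the lattice $e^\perp/\Z e$, or $e^\perp/\Z_pe$ over $\Z_p$.

\subsection{Reduction to local lattices}

\begin{theorem}[\cite{FOY}]\label{crit}
The group $\Aut(S)$ is hyperbolic if and only if, in every frame of $\NS(S)$, the roots span a sublattice of corank at most one.
\end{theorem}

\begin{proof}
By \cite[Corollary 3.5]{FOY}, $\Aut(S)$ is hyperbolic if and only if it does not contain $\Z^2$. By \cite[Proposition 4.1]{FOY}, this means that all Mordell-Weil ranks are at most one. The Mordell-Weil rank is the corank of the root sublattice in the frame of the fiber class \cite[Theorem 2.5]{FOY}. Every primitive isotropic vector is mapped to a fiber class by an isometry \cite{PS71}.
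\end{proof}

\begin{proposition}\label{lg}
Let $L$ be an isotropic lattice of signature $(1,r-1)$ with $r\ge3$. A negative definite lattice $M$ is a frame of $L$ if and only if $M_p$ is a frame of $L_p$ for every $p$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Conversely, write $W:=L\otimes\Q=(\Q e+\Q e')\oplus V$ with $e,e'$ isotropic. For a lattice $X$ on $W$ or $W_p$, let $F(X)$ be the projection of $X\cap e^\perp$ to $V$ or $V_p$. By the theorems of Witt and Hasse--Minkowski we may assume that $M\subset V$. By Witt's theorem there are $g_p\in{\rm O}(W_p)$ with $F(g_pL_p)=M_p$, and we may take $g_p=1$ for almost all $p$.

Composing $g_p$ with a reflection of $M_p$ if necessary, we get $\det g_p=1$. For $t\in\Q_p^\times$, consider the rotation $e\mapsto te$, $e'\mapsto t^{-1}e'$ which fixes $V_p$ pointwise. It does not change $F$, and its spinor norm is $t$. So we may also assume that every $g_p$ has trivial spinor norm. The lattice $L'$ with $L'_p=g_pL_p$ then lies in the spinor genus of $L$. Since $L$ is indefinite of rank at least $3$, Eichler's theorem \cite[104:5]{OM} gives $L'\simeq L$. Finally $F(L')=M$.
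\end{proof}

\subsection{Frames over $\Z_p$}

For lattices over $\Z_p$, we write $v$ for the valuation, $u,u',\dots$ for units, and $\sim$ for equality modulo $\Q_p^{\times2}$. We use Jordan decompositions and the following standard facts \cite[Sections 91--93]{OM}.

\begin{itemize}
\item A summand $U$ can be cancelled from an isometry of lattices.
\item The maximal lattices on a given space are isomorphic. The {\it index} of a lattice will mean its index in a maximal one. An isotropic maximal lattice contains $U$. On an anisotropic space the maximal lattice is $\{x\mid q(x)\in\Z_p\}$.
\item The maximal anisotropic ternary lattices are $N\oplus\dg{pu}$ and $N(p)\oplus\dg u$. For $p=2$ the latter is $\dg{3u,3u,3u}$. In rank $4$ there is only $N\oplus N(p)$.
\item The values of $q$ on the primitive vectors of $N$ are exactly the units, and $N\oplus\dg u\simeq U\oplus\dg{u'}$.
\end{itemize}
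We also use the change of basis
\begin{equation}\label{walk}
\dg{\alpha,\gamma}\simeq\dg{\alpha(1+\gamma/\alpha),\ \gamma(1+\gamma/\alpha)}\qquad\text{for } v(\gamma)>v(\alpha).
\end{equation}

Let $e\in L$ be primitive and isotropic, with divisibility $l$, a power of $p$. We identify its frame $M$ with a complement of $\Z_pe$ in $e^\perp$, and choose $w$ with $B(e,w)=l$. With $\beta=q(w)$ and $\lambda=B(w,\cdot)|_M$ we have
\begin{equation}\label{nf}
q(ae+bw+m)=lab+\beta b^2+b\lambda(m)+q(m),\qquad \det L=-l^2\det M.
\end{equation}
A substitution in $a$ shows that only the classes of $\beta$ and $\lambda$ modulo $l$ matter. For $l'\mid l$, the overlattice $L[l']:=L+\Z_p(l'/l)e$ is given by the same formula with $l'$ in place of $l$. In particular $L[1]\simeq U\oplus M$.

Put $\Lambda_w:=M+\Z_pw$. If $\Lambda_w$ is nondegenerate and $l\Lambda_w^*\subset\Lambda_w$, then the orthogonal projection of $e$ lies in $\Lambda_w$, and so $L=\Lambda_w\oplus\dg c$. We then say that $\Lambda_w$ {\it splits off}. The value of $c$ can be read from $\det L$.

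\begin{lemma}\label{basic}
\begin{enumerate}
\item Every frame of an overlattice of $L$ contains a frame of $L$. If $F$ is a frame of $L$, then $F\oplus T$ is a frame of $L\oplus T$.
\item Every frame of $U\oplus M$ contains a copy of $M$.
\item Let $e=(a,b,m)\in U(l)\oplus M$ be primitive and isotropic, and let $M'\subset M$ be a sublattice with $B(m,M')\subset la\Z_p+lb\Z_p$. Then the frame of $e$ contains a copy of $M'$.
\item Let $\Lambda$ be anisotropic of index $j$. Then the frame of $(x,z)\in\Lambda\oplus\dg c$ contains $\Lambda\cap x^\perp$, and it has index at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. For (2), let $F$ be a frame of $U\oplus M$. Then $U\oplus F$ is an overlattice of $U\oplus M$, so it is $U\oplus M'$ with $M'\supset M$. Now cancel $U$. For (3), we may assume $a\mid b$. Then $m'\mapsto(0,-B(m,m')/(la),m')$ embeds $M'$ in $e^\perp$. For (4), note that $x\neq0$. The maximal lattice containing $\Lambda$ meets $x^\perp$ in the maximal lattice of that space.
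\end{proof}

The {\it level} of $L$ is the smallest divisibility of a primitive isotropic vector. The frame of a vector that attains it is called a {\it least frame}. By \eqref{nf}, the least frames are the frames of largest index. The level is $1$ if and only if $U\subset L$. If a frame is isotropic, then its level is at least that of $L$.

{\it From now on, in \eqref{nf} we always take $l$ to be the level of $L$, so that $M$ is a least frame.} By Lemma \ref{basic} (1), $M$ is then also a least frame of $L[l']$, which has level $l'$.

\begin{lemma}\label{key}
Let $l'\mid l$ and $x\in w+M$. If $l'\mid q(x)$, then $B(x,L)\subset l'\Z_p$ and $L[l']\simeq U(l')\oplus M$.
\end{lemma}

\begin{proof}
The vector $(lx-q(x)e)/l'\in L$ is isotropic. So it lies in $lL^*$, as $e$ does, and hence $x\in l'L^*$. Replacing $w$ by $x$ makes $\beta$ and $\lambda$ divisible by $l'$.
\end{proof}

\begin{lemma}\label{first}
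Suppose that $l>1$.
\begin{enumerate}
\item If $L=N\oplus T$, then $q(T)\subset p\Z_p$.
\item Let $M=R\oplus M'$ with $q(M')\subset p\Z_p$, where either $R=N$, or $p$ is odd and $R=\dg1$. Choose $w\perp R$. Then $p\mid\lambda$, and one of the following holds:
\begin{enumerate}
\item[(i)] $p\mid\beta$ and $L[p]\simeq U(p)\oplus M$; if moreover $l>p$, then $v(q(w+m))=1$ for all $m\in M'$;
\item[(ii)] $R=\dg1$, $\dg{1,\beta}\simeq N$ and $L[p]\simeq M\oplus\dg{\beta,-p^2\beta}$.
\end{enumerate}
\item Let $p=2$ and let $M$ be diagonal with a root. If $2\mid\lambda$, then $L[2]\simeq U(2)\oplus M$. Otherwise $\beta$ is odd, $\lambda\equiv q \pmod 2$ on $M$, and $N\subset L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $U\not\subset L$.

(2) For $m\in M'$ we have $q(w+m)\equiv\beta+\lambda(m)$ and $B(w+m,\cdot)\equiv\lambda$ on $M'$, modulo $p$. So Lemma \ref{key} gives $p\mid\lambda$. If $\beta$ is a unit, then $U\not\subset L$ gives (ii). If $p^2$ divides both $l$ and $q(w+m)$, then $w+m+pr$, with $r\in R$ primitive, contradicts Lemma \ref{key}. This gives (i).

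(3) Let $r\in M$ be a root. If $2\mid\lambda$, then $q(w)$ or $q(w+r)$ is even, and Lemma \ref{key} applies. Otherwise the same lemma shows that $q$ is odd on $w+M$. In that case $w$ and $r$ span $N$.
\end{proof}

\section{Proof of Theorem \ref{jac}}\label{secjac}

By Proposition \ref{lg}, every lattice in the genus of $M$ is a frame of $U\oplus M$. By Lemma \ref{basic} (2), every frame contains a lattice in that genus. So, by Theorem \ref{crit}, we have to find the genera in which the roots of every class span a sublattice of corank at most one. A binary lattice with a root is some $M_D$. This proves (2).

A ternary lattice with two independent roots contains $R=A_1^{\oplus2}$ or $R=A_2$ as a primitive sublattice. Reducing a third basis vector modulo $R$, we see that it is $P_d$ or $Q_d$. So we look for the genera contained in $\{P_d,Q_d\}$.

\medskip

For a definite ternary genus the mass formula reads
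$$\sum_{M'}\frac{24}{|{\rm O}(M')|}=\prod_p\alpha_p.$$
Here $\alpha_2=6m_2$ and $\alpha_p=2(1-p^{-2})m_p$ for odd $p$, where $m_p$ is the $p$-mass of \cite{CS}. The rules given there yield $\alpha_p=1$ for $p\nmid d$, and the following values.
\[
\begin{array}{lll}
\text{any }p: & U\oplus\dg{p^ku},\ \ N\oplus\dg{p^ku}\quad(k\ge1) & p^{k-1}(p+1)/2,\ \ p^{k-1}(p-1)/2\\[2pt]
p=3: & U(3)\oplus\dg u,\ \ N(3)\oplus\dg u & 2,\ \ 1\\[2pt]
p=3: & \dg{1,3,3^ku}\quad(k\ge2) & 2\cdot3^{k-2}\\[2pt]
p=2: & \dg{1,1,c},\quad c\equiv1 \bmod 4 & 1/2\\[2pt]
p=2: & \dg{1,1,c},\quad c\not\equiv1 \bmod 4 & \tfrac32\max(1,2^{v(c)-3})
\end{array}
\]
For odd $p$ we have $(P_d)_p=\dg{1,1,d}$. The lattice $(P_d)_2$ is $N\oplus\dg{2u}$ if $d\equiv2 \pmod 8$, is $U\oplus\dg{2u}$ if $d\equiv6 \pmod 8$, and is $\dg{1,1,d/4}$ if $4\mid d$. If $p\ne3$ or $3\mid d$, then $(Q_d)_p=A_2\oplus\dg{d/3}$.

The formula shows that the root lattices $P_2,P_3,P_4$ are alone in their genera. Let $d\ge5$. Then the roots span $R$, and the orthogonal group is the stabilizer of the lattice in ${\rm O}(R)\times{\rm O}(R^\perp)$. Hence
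\[
\frac{24}{|{\rm O}(P_d)|}=\begin{cases}3&(d\text{ odd})\\ 3/2&(d\text{ even}),\end{cases}
\qquad
\frac{24}{|{\rm O}(Q_d)|}=\begin{cases}2&(3\nmid d)\\ 1&(3\mid d).\end{cases}
\]

\medskip\noindent
{\it Genera containing $P_d$.} The product $\phi:=\prod_{p\ne2}\alpha_p$ depends only on the odd part $m$ of $d$, and we need $\phi\le7$. We have $\phi=1$ for $m=1,3$; $\phi=3$ for $m=5,7,9,15,21$; $\phi=5$ for $m=11,33$; and $\phi=7$ for $m=13,39$. In all other cases $\phi\ge9$.

If $d$ is odd, then $d\equiv3 \pmod 4$ and $\phi\in\{3,4,5\}$, so $d=7,15,11$. If $d\equiv2 \pmod 8$, then $\phi\in\{3,5,7\}$, so $d=10,18,42,66,26$. For $d=11,26,66$ the lattices $P_d$ and $Q_d$ have the same localizations, and together they exhaust the mass. In the other five cases $P_d$ alone does.

If $d\equiv6 \pmod 8$ or $4\mid d$, then no $Q_d$ has the same localization at $2$ as $P_d$. So the condition is $\alpha_2\phi=3/2$. This gives $d=20,36,84$ with $\alpha_2=1/2$, and $d=6,8,12,16,24,32,48,96$ with $\alpha_2=3/2$.

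\medskip\noindent
{\it Genera consisting of $Q_d$ alone.} Write $d=3^km$ with $3\nmid m$, and put $\psi:=\prod_{p\ne3}\alpha_p$. We have $\psi=1/2$ for $m=2$; $\psi=1$ for $m=1,4,10$; and $\psi=2$ for $m=5,8,14,20$. In all other cases $\psi>2$.

For $k=0$ we need $\psi=2$, so $d=5,8,14,20$. For $k\ge1$ we need $\alpha_3\psi=1$. If $k=1$ or $2$, then $\alpha_3$ is $1$ or $2$ according as $m\equiv1$ or $2 \pmod 3$. This gives $d=6,12,30,9,18,36,90$. If $k\ge3$, then $\alpha_3=2\cdot3^{k-3}$, which gives $d=54$.

\medskip

This proves (1). The last assertion follows from the finiteness of $\sD$ and \cite[Theorem 1.4 (1)]{FOY}. \qed

\section{Proof of Theorem \ref{five}}\label{secfive}

We have $P_d\otimes\Q=\dg{1,1,d}\otimes\Q$ and $Q_d\otimes\Q=\dg{1,3,3d}\otimes\Q$. Among the $34$ ternary lattices of Theorem \ref{jac}, the $19$ lattices $M_0$ of Table 1 are maximal at every prime. Each of the other $15$ is non-maximal at exactly one prime $p$. It appears in the last column of Table 1 at that prime, in the row of the lattice $M_0$ which spans the same rational space.

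Fix $M_0$ and $p$. We call a $\Z_p$-lattice {\it admissible} if it is the localization of one of the $34$ lattices whose rational space is $M_0\otimes\Q$. An overlattice of an admissible lattice is admissible. Indeed, if $M\subset M'$ are lattices over $\Z$ of the same rank, then every class in the genus of $M'$ contains a class in the genus of $M$.

\begin{proposition}\label{loc5}
Let $L$ be a lattice on $(U\oplus M_0)\otimes\Q_p$. All frames of $L$ are maximal if and only if $L$ is of type {\rm(a)}, {\rm(b)} or {\rm(c)} in Theorem \ref{five}. All frames of $L$ are admissible if and only if $L$ is of one of the types {\rm(a)--(d)}.
\end{proposition}

\begin{proof}
Suppose first that all frames are admissible. Let $M$ be a least frame and $l$ the level. If $l=1$, then $L=U\oplus M$ is in the list. So let $l>1$. Then $U\not\subset M$, and the following cases cover all possibilities.

\medskip\noindent
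{\it Case 1: $M=N\oplus\dg{pu}$, or $p=3$ and $M=\dg1\oplus N(3)$.} We apply Lemma \ref{first} (2). Let $M=N\oplus\dg{pu}$. If $l=p$, then $L=U(p)\oplus M\simeq N\oplus N(p)\oplus\dg{pu'}$. If $l>p$, then $q/p$ is anisotropic modulo $p$ on $\dg{pu}+\Z_pw$, so $\Lambda_w=N\oplus N(p)$ splits off. In both cases $L$ is of type (b).

Let $M=\dg1\oplus N(3)$. Since $3\mid\lambda$, we may take $\lambda=0$. In case (ii) of the lemma, $\Lambda_w=N\oplus N(3)$ splits off. In case (i), $\beta+q(m)$ is divisible by $9$ for some $m\in N(3)$. So $l=3$ and $L$ is of type (c).

\medskip\noindent
{\it Case 2: $M=N\oplus\dg{p^2u}$.} This is $P_{18}$ or $P_{36}$ at $3$, or $Q_{12}$, $Q_{20}$ or $Q_{36}$ at $2$. The lattice $M$ is isotropic of level $p$. So $l=p$ and $L=U(p)\oplus M$. An isotropic vector of $M$ gives a frame $U(p)\oplus\dg{u'}$ of $L$. This frame is not maximal and does not contain $N$. Such a lattice is not admissible in the rows $P_4$, $Q_5$, $Q_9$. Hence $M=P_{18}$ or $Q_{12}$.

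\medskip\noindent
{\it Case 3: $p=3$ and $M=Q_{18}=\dg{1,3,6}$ or $M=Q_{54}=\dg{1,3,18}$.} Both are isotropic of level $3$. So $l=3$, and by Lemma \ref{first} (2), $L=U(3)\oplus M$ or $L=M\oplus\dg{1,-9}$. For $Q_{18}$ these are $U(3)\oplus Q_{18}$ and $U(3)\oplus P_{18}$. For $Q_{54}$ the first has the frame $U(3)\oplus\dg3$, and the second is $\dg{2,2,3,9,9}$, which has the frame $\dg{2,3,9}$. Neither frame has a root.

\medskip\noindent
{\it Case 4: $p=2$, $M=\dg{1,1,c}$ and $2\mid\lambda$.} Here $c\in\{1,5,2,3,4,6,8,12,24\}$, and $L[2]=U(2)\oplus M$. Since $\dg{1,1,6}\simeq\dg{1,-1,-6}$, the lattice $U(2)\oplus\dg{1,1,6}$ has the frame $U(2)\oplus\dg{-6}$, which has no root. So $c\ne6$, and $c\ne24$ by Lemma \ref{basic} (1). If $l=2$, then $L$ is in the list.

Let $l\ge4$. Choose $w\perp\dg{1,1}$, so that
$$q(w+(x,y,z))=x^2+y^2+G(z),\qquad G(z):=cz^2+2\mu z+\beta.$$
Lemma \ref{key} with $l'=4$ and $x=1$ shows that $G(z)\equiv0$ or $1 \pmod 4$ for all $z$.

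Suppose that $4\mid G(z)$ for some $z$. Then $8$ divides $q(w+(2,0,z))$ or $q(w+(2,2,z))$. So Lemma \ref{key} gives $l=4$ and $L=U(4)\oplus M$. We may now take $G(z)=cz^2$, so $c\equiv0,1 \pmod 4$. For $c=12$ the lattice $M$ is isotropic, and $L$ has the inadmissible frame $U(4)\oplus\dg u$. For $c=8$ the vector $(a,b,x,y,z)=(2,-2,2,2,1)$ is isotropic, and $q$ is even on its orthogonal complement. Hence $c\in\{1,5,4\}$, and $L$ is in the list.

Suppose that $G\equiv1 \pmod 4$ identically. Then $c+2\mu\equiv0 \pmod 4$. If $c=2$, then $\mu$ is odd and $c\beta-\mu^2\equiv1 \pmod 8$. So $\Lambda_w\simeq\dg{1,1,\beta,\beta}\simeq A_1^{\oplus4}$ splits off, and $L$ is in the list. If $4\mid c$, then $L[4]\simeq\dg{1,1,1,-4,c}$. For $c=4,8,12$ this lattice has the isotropic vector
$$(2,2,2,2,1),\qquad(2,2,0,2,1),\qquad(2,2,4,3,1)$$
respectively. On the orthogonal complement of the first, $q$ is even. On those of the other two, $x_1+x_2$ is even, so $B/2$ has rank at most one modulo $2$. None of these frames contains $A_1^{\oplus2}$ or $A_2$, a contradiction.

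\medskip\noindent
{\it Case 5: $p=2$, $M=\dg{1,1,c}$ and $2\nmid\lambda$.} We apply Lemma \ref{first} (3). If $c$ is odd, we may take $\lambda=x+y+z$. Then $\det\Lambda_w=4(4c\beta-2c-1)$ has valuation $2$. By Lemma \ref{first} (1), $\Lambda_w$ is $N\oplus N(2)$ or $N\oplus U(2)$, and it splits off. The first gives type (b). The second gives $l=2$ and $L=U(2)\oplus N\oplus\dg{4u}$, which belongs to Case 2.

If $c$ is even, then $L[2]$ has the form $x^2+y^2+cz^2+b(x+y)+b^2+2ab$. In the coordinates $x-a$, $y-a$, $b+2a$, $a$, $z$ we get
$$L[2]\simeq A_3\oplus\dg{-2,c}\simeq N\oplus\dg{6,-2,c}.$$
For $c=4,12$, an isotropic vector of $N\oplus\dg c$ gives the inadmissible frame $\dg{u,6,-2}$.

For $c=8,24$, \eqref{walk} gives $L[2]\simeq N\oplus\dg{30,-2,5c}$. Take $\xi\in N$ with $q(\xi)=-7$. The isotropic vector $(2\xi,1,1,0)$ has divisibility $2$ and frame $F=\dg{u,u',5c}$. The only admissible lattice with this determinant is $M$. But the primitive vectors of divisibility $16$ have $q\sim5c$ in $F$ and $q\sim c$ in $M$, a contradiction.

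For $c=6$, the lattice $M$ is isotropic of level $2$. So $l=2$ and $L=A_3\oplus\dg{6,-2}$. The value $c=2$ is treated in the next case.

\medskip\noindent
{\it Case 6: $p=2$, $M=P_8$ or $Q_8$, and $L=N\oplus T$.} If $l=2$, then $L=A_3\oplus\dg{2,-2}$ by Case 5, or $L=U(2)\oplus Q_8$ by Lemma \ref{first} (2). Let $l=2^k$ with $k\ge2$, so that $v(\det T)=2k+4$. If $t\in T$ and $v(q(t))=2j$, then $\xi+t$ is isotropic for some $\xi\in N$ of divisibility $2^j$. Therefore
\begin{equation}\label{even}
\text{$q$ takes no value of even valuation less than $2k$ on $T$.}
\end{equation}

Suppose that $T=\dg{2^{i_1}u_1,2^{i_2}u_2,2^{i_3}u_3}$ with $1\le i_1\le i_2\le i_3$. Then $i_1+i_2+i_3=2k+1$, and all three exponents are odd by \eqref{even}. If $u_r\equiv u_s \pmod 4$ with $r<s$, then $q$ takes a value of valuation $i_s+1$, so $i_s\ge2k-1$. Such a pair exists. Hence the exponents are $1,1,2k-1$, and $u_1u_2\equiv3 \pmod 4$. If $u_1u_2\equiv7 \pmod 8$, then $\dg{2u_1,2u_2}$ is isotropic of level $4$. In that case $k=2$, and \eqref{walk} allows us to replace $u_2$ by $5u_2$. So we may assume that $\dg{2u_1,2u_2}\simeq\dg{6,2}$. Then $L=A_3\oplus\dg{2,-2\cdot4^{k-1}}$.

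Otherwise $T=H(2^i)\oplus\dg{2^ju}$, where $H=U$ or $N$ and $2i+j=2k+3$. Thus $j$ is odd and $i\le k+1$. If $H=U$, then \eqref{even} gives $i\ge2k-1$. If $H=N$, then $i$ is odd by \eqref{even}. In this case $q$ takes a value of valuation $\max(i,j)+1$, so $\max(i,j)\ge2k-1$. Here $i=1$ is impossible, as all frames would be maximal by Lemma \ref{basic} (4). So again $i\ge2k-1$. Hence $(k,i,j)=(2,3,1)$. Splitting off a vector with $q=2u+8$ shows that $N(8)\oplus\dg{2u}\simeq U(8)\oplus\dg{10u}$. Therefore $L=U(8)\oplus N\oplus\dg{2u'}=U(8)\oplus A_3$.

\medskip

This proves necessity. Note that only the types (a), (b), (c) appeared when $M$ was maximal.

\medskip\noindent
{\it Sufficiency.} The lattices $U\oplus M$ are covered by Lemma \ref{basic} (2), and type (b) by Lemma \ref{basic} (4).

Let $L=U(l)\oplus M$ be of type (c), or let $L=U(4)\oplus P_{16}$. For $m\in M$, the condition $l\mid q(m)$ implies $B(m,M)\subset l\Z_p$, and $p^2l\mid q(m)$ implies $m\in pM$. So for a primitive isotropic vector $(a,b,m)$ the pair $(a,b)$ is primitive, and the frame contains $M$ by Lemma \ref{basic} (3). This also covers the overlattice $U(2)\oplus P_{16}$.

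In $U(2)\oplus P_{32}$ and $U(2)\oplus P_{48}$, the same argument applies when $(a,b)$ is primitive. Otherwise the first two coordinates of $m$ are even. Then the divisibility is at least $4$, and the frame has index at most $2$.

All frames of the remaining lattices of Table 1 have index at most $p$. For the two series this follows from Lemma \ref{basic} (4), since $A_1^{\oplus4}$ and $A_3\oplus\dg2$ have index $2$ in $D_4=N\oplus N(2)$. For $U(8)\oplus A_3$ it holds because $8\mid q(m)$ implies $B(m,A_3)\subset4\Z_2$. The others have index $p^2$ and do not contain $U$, so it follows from \eqref{nf}.

It remains to inspect the sublattices of index $p$ in $(M_0)_p$ that do not contain $U$.
\begin{itemize}
\item For $M_0=A_3$ and $p=2$, three of the seven sublattices are $P_8$ and four are $Q_8$.
\item For $M_0=A_3$ and $p=3$, the sublattice is the kernel of some $B(\xi,\cdot)$ modulo $3$. It is $N\oplus\dg{9u}=P_{18}$ if $q(\xi)$ is a unit, and $U(3)\oplus\dg u=Q_{18}$ otherwise.
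\item For $M_0=A_2\oplus A_1$ and $p=2$, one sublattice is $Q_{12}$ and three are $P_{12}$. The other three contain $x^2+xy+2y^2\simeq U$.
\item For $M_0=P_6=U\oplus\dg{-6}$ and $p=2$, we get $\dg{1,-1,-6}=P_{24}$ or $U(2)\oplus\dg{-6}$. The latter is not a frame of $A_3\oplus\dg{6,-2}$, because $e^\perp\cap N$ always contains a vector with odd $q$.
\end{itemize}
So all frames are admissible.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{five}.} Since $\rho(S)=5$, the lattice $L$ is isotropic. Suppose that $\Aut(S)$ is hyperbolic. By Proposition \ref{lg}, the frames of $L$ form a union of genera. By Theorem \ref{crit}, these genera are among the $34$ found in Section \ref{secjac}. They all span the same space $M_0\otimes\Q$.

Local frames at finitely many primes can be glued to a lattice on this space, which is a frame of $L$ by Proposition \ref{lg}. So every frame of every $L_p$ is admissible, and non-maximal frames occur for at most one $p$. Proposition \ref{loc5} now gives the stated description.

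Conversely, suppose that $L$ has this description. By Proposition \ref{loc5}, every frame of $L$ is admissible at one prime and maximal at all others. So it lies in one of the $34$ genera, and $\Aut(S)$ is hyperbolic by Theorem \ref{crit}. \qed

\section{Proof of Theorem \ref{four}}\label{secfour}

\begin{lemma}\label{disc}
Let $D\in\sD$. Every discriminant of the form $D/f^2$, $f\in\Z$, lies in $\sD$. Moreover $2^7\nmid D$, and $p^3\nmid D$ for odd $p$ unless $D=-27$.
\end{lemma}

\begin{proof}
We have $D\in\sD$ if and only if the class group of discriminant $D$ has exponent at most $2$ \cite[Theorem 3.15]{Cox}. This group surjects onto the class group of discriminant $D/f^2$, which proves the first assertion. If $p$ is odd, $p^3\mid D$ and $D\ne-27$, then the class number of $D$ is $p$ times that of $D/p^2$ \cite[Corollary 7.28]{Cox}. If $D=-128k$, then $4x^2+4xy+(8k+1)y^2$ represents $1$ over every $\Z_p$ but not over $\Z$.
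\end{proof}

Fix $D\in\sD$ and $p$, and put $n:=-D/4$. Then $(M_D)_p=\dg{1,n}$, unless $p=2$ and $D$ is odd. We call a lattice on $(U\oplus M_D)\otimes\Q_p$ {\it good} if each of its frames has a root. Overlattices of good lattices are good. We first treat two families.

\begin{lemma}\label{Ul}
Let $n\in\Z_p$, and let $l=p$, or $p=2$ and $l\in\{4,8\}$. Then $U(l)\oplus\dg{1,n}$ is good of level $l$ if and only if it is allowed in Theorem \ref{four} {\rm(c)}.
\end{lemma}

\begin{proof}
Put $\theta=1$ for odd $p$ and $\theta=4/l$ for $p=2$, and let $\kappa=l\theta^2$. The condition in (c) says that $-n\notin(1+\kappa\Z_p)\Q_p^{\times2}$.

Assume this, and let $(a,b,x,y)$ be primitive and isotropic. If $2x\notin la\Z_p+lb\Z_p$, then $x\neq0$ and $lab\in\kappa x^2\Z_p$. This contradicts $-ny^2=x^2+lab$. So $2x\in la\Z_p+lb\Z_p$, and the frame has a root by Lemma \ref{basic} (3). If $l\ne2$, then $l\mid2x$ gives in turn $l\mid x^2$, $l\mid ny^2$ and $l\mid2ny$. Hence the level is $l$, as it clearly is for $l=2$.

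Conversely, let $-ny^2=1+\kappa z$ with $y\in\Q_p$ and $z\in\Z_p$. Then $e=(\theta,\theta z,1,y)$ is isotropic, and $B(e,\cdot)$ has coefficients $(l\theta z,l\theta,2,2ny)$. If $p\mid n$, then $p$ divides the third coordinate, and hence $q$, of every lattice vector orthogonal to $e$. If $p\nmid n$ and $l=p$, then $\dg{1,n}$ is isotropic, so $U(p)$ is a frame. If $n$ is odd and $l=4$ or $8$, then $(l/4)e$ is primitive of divisibility $l/2$.
\end{proof}

For a binary $\Z_2$-lattice $F$ we put $h(F):=v(\det F)-2$, so that $h(\dg{1,n})=v(n)$. We write $h(L)$ for the value of $h$ on a least frame of $L$.

\begin{lemma}\label{RT}
Let $L=R\oplus T$ be a lattice on $(U\oplus M_D)\otimes\Q_2$. In the lists below $k\ge0$, and congruences are modulo $4$.
\begin{enumerate}
\item Let $R=N$ and $q(T)\subset2\Z_2$. Then $L$ is good if and only if $T$ is one of the following:
\begin{itemize}
\item $U(2)$ or $\dg{2u,c}$, and then all frames are maximal;
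\item $U(4)$, $U(8)$, $N(4)$ or $\dg{8u,-8\cdot4^ku}$, and then $h(L)=0$;
\item $\dg{4u,4u'}$ with $u\equiv u'\equiv1$, or $\dg{8u,8\cdot4^ku'}$ with $u\equiv u'$, and then $h(L)=2$.
\end{itemize}
\item Let $R=\dg{1,\beta}$ with $\beta\equiv1$, and $B(T,T)\subset8\Z_2$. Then $L$ is good if and only if it is one of the following, and then $h(L)=2$:
\begin{itemize}
\item $\dg{1,\beta}\oplus N(16)$, or $\dg{1,\beta',4,4^{k+1}u}$ with $\beta'\equiv1$ and $u\equiv3$;
\item $\dg{1,1,12,-4}$, or $\dg{1,2u-1,8u,8\cdot4^ku'}$ with $u\equiv u'$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a lattice on $M_D\otimes\Q_2$ that represents a unit $\nu$, and let $h=h(F)$. Then $F$ is unimodular or $F=\dg{\nu,2^hu}$. If $h\le1$, then $F$ represents all units or is maximal and anisotropic, so it has a root. If $h\ge2$, then $F$ has a root if and only if
\begin{equation}\label{nu}
\nu\equiv1\pmod{2^{\min(h,3)}}.
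\end{equation}

Put $\beta=3$ in (1), so that $R\otimes\Q_2=\dg{1,\beta}\otimes\Q_2$ in both cases. The nonzero values of this space form a subgroup $\Gamma\subset\Q_2^\times$ of index $2$. In (1) it consists of the elements of even valuation. In (2) it is generated by $1+4\Z_2$ and $1+\beta$. We call a primitive $t\in T$ {\it relevant} if $-q(t)\in\Gamma$. We put
$$s:=v(q(t)),\qquad h(t):=v(\det T)-2-2\lfloor s/2\rfloor,\qquad\nu(t):=-\beta q(t)/2^s.$$

\medskip\noindent
{\it Claim. The lattice $L$ is good if and only if every relevant $t$ with $h(t)\ge2$ has even $s$ and satisfies \eqref{nu} with $\nu=\nu(t)$ and $h=h(t)$.}

Let $e=x+t$ be primitive and isotropic, with frame $F$. Since $R$ is maximal and anisotropic, $t$ is primitive. It is relevant unless $x=0$, and every relevant $t$ occurs. For $x\ne0$, $\dv(x)$ is $2^{s/2}$ in (1) and $2^{1+\lfloor s/2\rfloor}$ in (2). So \eqref{nf} gives $h(F)\ge h(t)$, with equality if $\dv(e)=\dv(x)$.

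Suppose that $\dv(t)\mid\dv(x)$. Then $e^\perp$ projects onto $R$, and the projection preserves $q$ modulo $2$ in (1) and modulo $4$ in (2). Hence $F$ contains $N$, or $\dg{u,u'}$ with $u\equiv u'\equiv1 \pmod 4$. So $F$ is maximal, has a root, and $h(F)\le0$.

Otherwise $h(F)=h(t)$. If $s$ is even, then $F$ contains $R\cap x^\perp=\dg{\nu(t)}$, and the first paragraph applies. If $s$ is odd, then we are in (2), and $e^\perp$ projects into the sublattice of $R$ on which $q$ is even. Then $F$ has no root. Moreover $4\mid B$ on $F$, so $h(t)\ge2$. This proves the Claim. It also shows how to compute $h(L)$ from the numbers $h(t)$.

\medskip

Suppose that $T=\dg{2^iu,2^ju'}$ with $i\le j$. For a primitive $t=(\sigma,\tau)$ put $r:=v(2^j\tau^2)-v(2^i\sigma^2)$. It takes the values $\pm\infty$ and all integer values congruent to $i+j$ modulo $2$. We have $h(t)=i+j-2\lfloor s/2\rfloor$, and:
\begin{itemize}
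\item if $r<0$, then $s=j$ and $q(t)/2^s\equiv u'+2^{-r}u \pmod 8$;
\item if $r>0$, then $s=\max(i,j-r)$ and $q(t)/2^s\equiv u+2^ru' \pmod 8$;
\item if $r=0$, then $q(t)$ runs through $2^j(u+u'+8\Z_2)$.
\end{itemize}
In particular $h(t)\ge i$ for $r\ne0$.

\medskip\noindent
{\it Proof of} (1). Here $t$ is relevant exactly when $s$ is even. For $T=U(2^i)$, the largest $h(t)$ is $2\lfloor i/2\rfloor-2$, and it occurs with every $\nu$. So the condition is $i\le3$. For $T=N(2^i)$, the exponent $i$ is even because $L$ is isotropic. Then $h(t)=i-2$ occurs with every $\nu$, so the condition is $i=2$.

Let $T$ be diagonal. If $i=1$, Lemma \ref{basic} (4) applies. Let $i\ge2$. If $i+j$ is odd, choose the sign of $r$ that makes $s$ even. Then $|r|=1$ and $|r|=\infty$ give different $\nu$ modulo $4$, so $L$ is not good.

If $i$ and $j$ are even, then $r=\pm\infty$ forces $u\equiv u'\equiv1 \pmod 4$. The values $r=2,\infty$ give different $\nu$ modulo $8$, which forces $j=2$. These conditions suffice, as $r=0$ is then not relevant.

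If $i$ and $j$ are odd, only $r=0$ can be relevant. Since $L$ is isotropic, $u+u'\not\equiv4 \pmod 8$. If $u+u'\equiv0 \pmod 8$, the largest $h(t)$ is $i-3$, and it occurs with every $\nu$. So the condition is $i=3$. If $u\equiv u' \pmod 4$, then $h(t)=i-1$, and $\nu$ takes two values modulo $8$. So $i=3$ is necessary. It is also sufficient: we have $n\sim-3uu'\equiv1 \pmod 4$, so every unit represented by $M_D\otimes\Q_2$ is $1$ modulo $4$.

\medskip\noindent
{\it Proof of} (2). Here $\nu(t)\equiv1 \pmod 4$ for every relevant $t$ with even $s$. For $T=U(2^i)$, $i\ge3$, there is a relevant $t$ with odd $s\le i+1$. It has $h(t)\ge2$, so $L$ is not good. For $T=N(2^i)$, $i\ge3$, we have $s=i$ and $h(t)\ge2$, and $q(t)/2^s$ is an arbitrary unit. So the condition is $i=4$.

Let $T$ be diagonal, so that $i\ge2$. If $i+j$ is odd, choose the sign of $r$ that makes $s$ odd. One of $|r|=1,\infty$ is relevant, so $L$ is not good.

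If $i$ and $j$ are odd, then $r\ne0$ must not be relevant. This means $-2u,-2u'\notin\Gamma$, that is, $\beta\equiv2u-1 \pmod 8$ and $u\equiv u' \pmod 4$. Then $r=0$ is relevant because $L$ is isotropic. It gives $h(t)=i-1$ and two values of $\nu$ modulo $8$. So the remaining condition is $i=3$.

Finally let $i$ and $j$ be even. Then $r>0$ is relevant exactly when $u\equiv3 \pmod 4$, and comparing $r=2,\infty$ gives the condition $j=2$. Likewise $r<0$ is relevant exactly when $u'\equiv3 \pmod 4$, and the condition is then $i=2$.

If $u\not\equiv u' \pmod 4$, then $r=0$ gives $h(t)\le i-2$. So $L$ is good exactly when, up to order, $i=2$, $u\equiv1$ and $u'\equiv3 \pmod 4$. By \eqref{walk} we can then make $u=1$.

If $u\equiv u' \pmod 4$, then $r=0$ gives odd $s$ and $h(t)=i$, so we need $-(u+u')\notin\Gamma$. Since $L$ is isotropic, this forces $u\equiv u'\equiv3 \pmod 4$, and so $i=j=2$. By \eqref{walk} we may assume $\beta=1$. The condition then reads $u+u'\equiv2 \pmod 8$, that is, $L=\dg{1,1,12,-4}$.
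\end{proof}

\begin{proposition}\label{loc4}
Let $L$ be a lattice on $(U\oplus M_D)\otimes\Q_p$.
\begin{enumerate}
\item If $L$ is good and $(M_D)_p$ is a least frame, then $L$ is of one of the types {\rm(a)--(d)} in Theorem \ref{four}.
\item If $L$ is of one of these types, then $L$ is good and $v(\det F)\le v(D)$ for every frame $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M=(M_D)_p$. We may assume that $l>1$, and so $M\neq U$.

If $p=2$ and $N\subset L$, we apply Lemmas \ref{first} (1) and \ref{RT} (1). The first item of Lemma \ref{RT} (1) gives types (c) and (b). The other lattices are in Table 2, and the row is determined by $v(n)=h(L)$ and $n\sim-\det L$. If $p$ is odd and $M=N$, then Lemma \ref{first} (2) shows that either $L=U(p)\oplus M$, or $\Lambda_w=N\oplus\dg{pu}$ splits off.

In the remaining cases $M=\dg{1,n}$, and either $p$ is odd and $p\mid n$, or $p=2$ and $2\mid\lambda$. We can choose $w$ so that
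$$q(w+(x,y))=x^2+G(y),\qquad G(y):=ny^2+2\mu y+\beta.$$
Replacing $w$ by $w+(0,y)$ changes $\mu$ by $ny$. By Lemma \ref{disc}, $v(n)\le4$ for $p=2$. For odd $p$, either $v(n)\le2$ or $(p,D)=(3,-27)$. In the latter case we rescale so that $n=27$.

\medskip\noindent
{\it Case 1: $p$ is odd and Lemma \ref{first} {\rm(2)(ii)} holds.} Then $L=N\oplus T$. If $v(n)=1$, we may take $\mu=0$, and $\Lambda_w=N\oplus\dg n$ splits off. This is type (b).

If $v(n)=2$, then $L[p]=N\oplus H(p^2)$ with $H$ unimodular. For a non-square unit $u$, write $N=\dg{u,u'}$ and $H=\dg{-u',u''}$. Then $\dg{u,p^2u''}$ is a frame without roots, a contradiction.

If $D=-27$, then $T=\dg{c',c}$ with $v(c')$ odd and $v(c)$ even. As $N$ represents $-c$, there is a frame $\dg{u,c'}$. It has a root, and $v(c')\le3$. So we may take $c'=3$ or $27$, which gives type (b) or $\dg{1,1,27,c}$.

\medskip\noindent
{\it Case 2: $p$ is odd and Lemma \ref{first} {\rm(2)(i)} holds.} By Lemma \ref{Ul} applied to $L[p]$, the prime $p$ does not split. If $l=p$, we get type (c). Let $l>p$, so that $v(G(y))=1$ for all $y$.

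If $v(n)=1$, then $\Lambda_w=\dg1\oplus N(p)$ splits off, which is type (b). Otherwise $p^2\mid\mu$ and $\beta=pu$. If $v(n)=2$, we may take $\mu=0$, and $\Lambda_w=\dg{1,n,pu}$ splits off.

If $D=-27$, completing the square in $b$ gives $L=\dg{1,3u}\oplus T(27)$, where $T$ has the form
$$y^2-u^{-1}\Bigl(\frac{\mu}{9}\,y+\frac{l}{18}\,a\Bigr)^2.$$
If $u\sim1$, then $L[9]=\dg{1,3}\oplus U(27)$. The isotropic vector $(9,0,1,-3)$ then has the frame $\dg{3,9}$, a contradiction. So $u\sim2$, and $T=\dg{u',c'}$ is a sublattice of $N$ that represents a unit. If $l=9$, then $T=N$, and we may take $u'=2$. If $l>9$, then $u'\sim2$, because $\dg{6,27}$ is isotropic of level $9$. Hence $L=\dg{1,6,54,c}$.

\medskip

Now let $p=2$. By Lemmas \ref{first} (3) and \ref{Ul}, the prime $2$ does not split, and $l=2$ gives type (c). Let $l\ge4$. Lemma \ref{key} with $x=1,2,4$ shows that, for all $y$,
\begin{equation}\label{cong}
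G(y)\not\equiv3 \bmod 4,\qquad G(y)\not\equiv4 \bmod 8\ \text{ if } l\ge8,\qquad G(y)\not\equiv0 \bmod 16\ \text{ if } l\ge16.
\end{equation}

\medskip\noindent
{\it Case 3: $p=2$ and $4\mid G(y)$ for some $y$.} We may assume that $4\mid\beta$. If $l\ge8$, then $8\mid\beta$ by \eqref{cong}. So for $l=4,8$, Lemmas \ref{key} and \ref{Ul} give type (c).

Let $l\ge16$. The same lemmas, applied with $l'=8$, show that $4\mid\mu$ and that $v(n)$ is odd. By \eqref{cong} for $y=0,2,1$ in turn, we get $v(\beta)=3$, $v(n)=3$ and $v(2\mu)=3$. Hence $\Lambda_w=\dg1\oplus N(8)$ splits off.

\medskip\noindent
{\it Case 4: $p=2$, $G(y)\equiv1$ or $2 \pmod 4$ for all $y$, and $4\nmid n$.} If $n$ is odd, we may take $\mu=0$. Then $(n,\beta)\equiv(1,1)$ or $(3,2) \pmod 4$, and $\Lambda_w=\dg{1,n,\beta}$ splits off. In the first case $\Lambda_w$ is maximal and anisotropic, which is type (b). In the second, $n\equiv3 \pmod 8$ because $2$ does not split, and $L=\dg{1,3,2u,c}$.

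If $n$ is even, then $G$ is constant modulo $2$, hence modulo $4$, and so $\mu$ is odd. Then $2\Lambda_w^*=\Lambda_w$, and $\Lambda_w$ splits off. It has no primitive vector with $4\mid q$, so it is maximal and anisotropic. This is type (b).

\medskip\noindent
{\it Case 5: $p=2$, $G(y)\equiv1$ or $2 \pmod 4$ for all $y$, and $4\mid n$.} Again $G$ is constant modulo $4$, so $\mu$ is even. If $\beta\equiv1 \pmod 4$, then $L=\dg{1,\beta}\oplus T$, where $T$ has the form $ny^2-(\mu y+la/2)^2/\beta$. So Lemma \ref{RT} (2) applies, and $v(n)=2$. We have $n\sim-\det L$, and $2$ does not split. Hence the two items of that lemma give the rows $n\equiv4 \pmod{16}$ and $n\equiv12 \pmod{32}$ of Table 2.

Let $\beta=2\beta'$ with $\beta'$ odd. We exclude two situations by exhibiting an isotropic vector $f$ in an overlattice of $L$.
\begin{itemize}
\item If $v(n)$ is even, then $L[4]=\dg{1,2,-2,n}$ lies in some $\dg{1,2,-2,4u}$. Take $f=(2,\sigma,\sigma+2,1)$ with $\sigma=(u-1)/2$. Its frame has $h=2$.
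\item If $n=8u$, $4\mid\mu$ and $l\ge8$, then $L[8]=\dg{1,2\beta',-8\beta',8u}$. Take $f=(4,2\sigma,\tau,1)$ with $\sigma^2-\tau^2=-(2+u)/\beta'$. Its frame has $h=3$.
\end{itemize}
In both situations, if $\sigma$ is even, then $q$ is even on $f^\perp$. If $\sigma$ is odd, then $f^\perp$ contains a vector $(1,u',0,0)$, which has $q\equiv3 \pmod 4$. So the frame has no root, by \eqref{nu}.

Hence $v(n)=3$ and $v(\mu)=1$; for $l=4$ the latter is arranged by a substitution in $a$. The form $ny^2+2\mu by+\beta b^2$ is then $\dg{2u,2u'}$ with $uu'=(n\beta-\mu^2)/4\equiv3 \pmod 8$. So $\Lambda_w\simeq\dg{1,2,6}$, and it splits off. This proves (1).

\medskip

(2) Types (a), (b) and (c) follow from Lemma \ref{basic} (2), Lemma \ref{basic} (4) and Lemma \ref{Ul}. For $p=2$ and odd $D$, type (c) is in Lemma \ref{RT} (1). In Table 2, the square class of $c$ is fixed by $\det L\sim-n$. By Lemma \ref{basic} (1) we may assume that $v(c)$ is large.

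For odd $p$ we have $L=\Lambda\oplus\dg c$, with $\Lambda$ anisotropic of index $p$. By Lemma \ref{basic} (4), it suffices to find a root in $\Lambda\cap x^\perp$ whenever $q(x)\sim-c$.

For $\Lambda=\dg{1,1,27}$, the lattice $N\cap x^\perp$ represents a unit, and all units represented by $M_{-27}\otimes\Q_3$ are squares. In the other two cases $v(c)$ is odd, and we write $\Lambda=\dg{1,pu,\gamma}$ with $\gamma=n$ or $54$. Then $v(px_2^2)=v(q(x))<v(x_1^2)$. For $\dg{1,6,54}$ the equality holds because $q(x)\sim3$ forces $v(x_2)=v(3x_3)$. So $(1,-x_1/(pux_2),0)$ lies in $\Lambda\cap x^\perp$. It has $q\equiv1 \pmod p$, so a multiple of it is a root.

Let $p=2$. The frames of $\dg{1,3,2u,c}$ have index at most $2$ in $N$ by Lemma \ref{basic} (4), so they are $N$ or $\dg{1,3}$.

Consider $\dg{1,c}\oplus N(8)$, where $v(c)$ is odd. An isotropic vector $(x,z,t)$ has $v(q(t))<v(x^2)$, and so $\dv(t)\mid2x$. Hence its orthogonal complement contains a vector $(1,0,t')$, which has $q\equiv1 \pmod 8$. It also contains $N(8)\cap t^\perp=\dg{8u}$. These span a copy of $\dg{1,8u'}$, as required. The lattice $\dg{1,2,6,c}$ is an overlattice of this one.

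All other entries of Table 2 are covered by Lemma \ref{RT}.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{four}.} Suppose that $\Aut(S)$ is hyperbolic. By Proposition \ref{lg}, every frame of $L_p$ is the localization of a frame of $L$, so it has a root. By the same proposition, $L$ has a frame $M$ such that every $M_p$ is a least frame of $L_p$, and the whole genus of $M$ consists of frames. All these lattices have roots, so $M=M_D$ with $D\in\sD$. Proposition \ref{loc4} (1) gives the stated description.

Conversely, suppose that $L$ has this description, and let $F$ be a frame. By Proposition \ref{loc4} (2), $F$ represents $1$ over every $\Z_p$, and its discriminant is $D/f^2$ for an integer $f$. So $F$ lies in the genus of $M_{D/f^2}$, and $F\simeq M_{D/f^2}$ by Lemma \ref{disc}. Thus $F$ has a root, and $\Aut(S)$ is hyperbolic by Theorem \ref{crit}. \qed

\section{Explicit lists}\label{lists}

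The lattices in the last column of each table are taken over $\Z_p$. A lattice may appear under more than one description.

\medskip
\begin{center}\small
{\sc Table 1.} Picard number $5$. Here $k\ge0$, and $\Delta$ is the product of the primes at which $M_0$ is anisotropic.

\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|}
\hline
$M_0$ & $\Delta$ & $p$ & Lattices of type (d)\\ \hline
$P_2$ & $2$ & $2$ & $U(l)\oplus P_8$,\ \ $U(l)\oplus Q_8$,\ \ $U(l)\oplus P_{32}$\ \ ($l=1,2$),\\
 & & & $U(8)\oplus A_3$,\ \ $A_1^{\oplus4}\oplus\dg{-2\cdot4^k}$,\ \ $A_3\oplus\dg{2,-2\cdot4^k}$\\ \cline{3-4}
 & & $3$ & $U(l)\oplus P_{18}$,\ \ $U(l)\oplus Q_{18}$\ \ ($l=1,3$)\\ \hline
$P_3$ & $3$ & $2$ & $U(l)\oplus P_{12}$,\ \ $U(l)\oplus Q_{12}$,\ \ $U(l)\oplus P_{48}$\ \ ($l=1,2$)\\ \hline
$P_4$ & $2$ & $2$ & $U(l)\oplus P_{16}$\ \ ($l=1,2,4$)\\ \cline{3-4}
 & & $3$ & $U\oplus P_{36}$\\ \hline
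$Q_5$ & $5$ & $2$ & $U\oplus Q_{20}$\\ \hline
$P_6$ & $3$ & $2$ & $U\oplus P_{24}$,\ \ $U\oplus P_{96}$,\ \ $A_3\oplus\dg{6,-2}$\\ \hline
$Q_6$ & $2$ & $3$ & $U\oplus Q_{54}$\\ \hline
$Q_9$ & $3$ & $2$ & $U\oplus Q_{36}$\\ \hline
$P_{10},\ Q_{14},\ P_{20},\ P_{26}$ & $2$ & & none\\ \hline
$P_{15}$ & $3$ & & none\\ \hline
$P_7$ & $7$ & & none\\ \hline
$P_{11}$ & $11$ & & none\\ \hline
$Q_{30},\ Q_{90}$ & $30$ & & none\\ \hline
$P_{42},\ P_{84}$ & $42$ & & none\\ \hline
$P_{66}$ & $66$ & & none\\ \hline
\end{tabular}
\end{center}

\medskip
\begin{center}\small
{\sc Table 2.} Picard number $4$. Here $n=-D/4$. The elements $u\in\Z_p^\times$ and $0\ne c\in\Z_p$ are subject only to the condition on $L\otimes\Q$ in Theorem \ref{four}.

\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
$p$ & Condition & Lattices of type (d)\\ \hline
odd & $v(D)=2$, $p$ inert in $\Q(\sqrt D)$ & $\dg{1,n,pu,c}$\\ \hline
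$3$ & $D=-27$ & $\dg{1,1,27,c}$,\ \ $\dg{1,6,54,c}$\\ \hline
$2$ & $n\equiv3 \bmod 8$ & $N\oplus U(4)$,\ \ $N\oplus U(8)$,\ \ $N\oplus\dg{8u,c}$,\ \ $\dg{1,3,2u,c}$\\ \hline
$2$ & $n\equiv7 \bmod 8$ & $N\oplus N(4)$\\ \hline
$2$ & $n\equiv4 \bmod 16$ & $N\oplus\dg{4,5n}$,\ \ $\dg{1,5n/4}\oplus N(16)$,\\
 & & $N\oplus\dg{8u,c}$,\ \ $\dg{1,1,4,c}$,\ \ $\dg{1,5,4,c}$\\ \hline
$2$ & $n\equiv12 \bmod 32$ & $\dg{1,1,12,-4}$,\ \ $\dg{1,2u-1,8u,c}$\\ \hline
$2$ & $n\equiv8 \bmod 16$ & $\dg{1,2,6,c}$,\ \ $\dg{1,c}\oplus N(8)$\\ \hline
\end{tabular}
\end{center}

\medskip

The known even elements of $\sD$ are the numbers $-4n$, where $n$ is one of Euler's $65$ idoneal numbers:
\begin{quote}\small
1, 2, 3, 4, 5, 6, 7, 8, 9, 10, 12, 13, 15, 16, 18, 21, 22, 24, 25, 28, 30, 33, 37, 40, 42, 45, 48, 57, 58, 60, 70, 72, 78, 85, 88, 93, 102, 105, 112, 120, 130, 133, 165, 168, 177, 190, 210, 232, 240, 253, 273, 280, 312, 330, 345, 357, 385, 408, 462, 520, 760, 840, 1320, 1365, 1848.
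\end{quote}
The $36$ known odd elements are the negatives of
\begin{quote}\small
3, 7, 11, 15, 19, 27, 35, 43, 51, 67, 75, 91, 99, 115, 123, 147, 163, 187, 195, 235, 267, 315, 403, 427, 435, 483, 555, 595, 627, 715, 795, 1155, 1435, 1995, 3003, 3315.
\end{quote}

\end{document}
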